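\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{question}[theorem]{Question}

\newcommand{\Top}{\mathrm{Top}}
\newcommand{\rx}{\mathrm{rx}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Map}{Map}
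\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Homotopy cardinality and the K-theory of tame spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Top^\rx$ be the $\infty$-category of finite homotopy colimits of $\pi_\ast$-finite spaces. After adjoining stable retracts, which changes only $K_0$, we show that its K-theory spectrum is the sum of $\KK(\Sph)$ and the spectra $\KK(\Sph_p[\Aut K])$, one for each prime $p$ and each noncontractible connected $p$-finite space $K$. This corrects Berman's description of $K_0(\Top^\rx)$ and extends it to all degrees. We also prove that, at every prime $p$, Euler characteristic and homotopy cardinality have a common extension which is additive in pushouts and multiplicative in fibrations. Yanovski had constructed the additive invariant at odd primes, and left open both the prime $2$ and the multiplicative extension.
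\end{abstract}

\section{Introduction}
\subsection{The problem}
\noindent There are two familiar ways to measure the size of a homotopy type. A finite CW complex has an Euler characteristic, and a $\pi_\ast$-finite space $K$ has a homotopy cardinality \cite{BD}
$$|K|=\prod_{n\geq 1}|\pi_nK|^{(-1)^n}.$$
As in \cite{Berman}, \emph{$\pi_\ast$-finite} means connected with finitely many nonzero homotopy groups, all finite, and \emph{$p$-finite} means in addition that these are $p$-groups. All limits and colimits are homotopical. Each of the two invariants is forced by some of the following rules:
\begin{enumerate}
\item $\chi(\emptyset)=0$;
\item $\chi(\ast)=1$;
\item $\chi(B\cup_AC)=\chi(B)+\chi(C)-\chi(A)$;
\item $\chi(E)=\chi(F)\chi(B)$ for a fiber sequence $F\to E\to B$ with connected base.
\end{enumerate}

\noindent Baez \cite{Baez} asked whether they are special cases of one invariant. Schlank and Yanovski observed that different primes cannot be mixed: the join of $B\Z/p$ and $B\Z/q$ is contractible for $p\neq q$, so homotopy cardinality violates (3).

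Berman \cite{Berman} proposed to classify all \emph{characteristic functions}, meaning invariants with values in an abelian group which satisfy (1) and (3). He considered the $\infty$-category $\Top^\rx$ of spaces \emph{of rational characteristic}, generated by the $\pi_\ast$-finite spaces under finite colimits. His main theorem asserts that $K_0(\Top^\rx)$ is free on the $p$-finite spaces, with $p$ varying. Its proof has a gap, and we will see that the statement also needs correcting.

The best established result that we know is due to Yanovski \cite{Yanovski}. For $p$ odd, he constructs a characteristic function on finite colimits of $p$-finite spaces which extends homotopy cardinality and respects cartesian products. The two papers leave the following problems.

\begin{question}[Berman \cite{Berman}, Yanovski \cite{Yanovski}]
What is the K-theory spectrum of $\Top^\rx$? Does Yanovski's invariant exist when $p=2$? Can it be extended to a class of spaces closed under fibrations, so that all of (1)--(4) hold?
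\end{question}

\subsection{Results}
\noindent We answer all three questions. The answers are simplest for a larger class than $\Top^\rx$.

\begin{definition}
A space $X$ is \emph{tame} if some suspension $\Sigma^nX_+$ is a retract of a space built by finite colimits from $p$-finite spaces, where $p$ may vary. The $\infty$-category of tame spaces is $\Top^\tame$.
\end{definition}

\noindent Write $\Aut K$ for the group of self-equivalences of $K$, regarded as a space, and $\Out K=\pi_0\Aut K$. Write $\Sph_p[W]$ for the $p$-completion of $\Sigma^\infty_+W$, and $\KK$ for connective algebraic K-theory.

\begin{theorem}
\label{Thm1}
There is an equivalence of spectra
$$\KK(\Top^\tame)\simeq\KK(\Sph)\oplus\bigoplus_p\bigoplus_{K}\KK(\Sph_p[\Aut K]),$$
where $K$ runs over the equivalence classes of noncontractible $p$-finite spaces. Every space of rational characteristic is tame, and $\KK(\Top^\rx)\to\KK(\Top^\tame)$ is injective on $\pi_0$ and bijective on $\pi_i$ for all $i>0$.
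\end{theorem}

\noindent In degree zero, this reads
\begin{equation}
\label{K0}
K_0(\Top^\tame)\cong\Z\oplus\bigoplus_p\bigoplus_KK_0(\Z_p[\Out K]).\tag{$\ast$}
\end{equation}
Thus the `number of cells of type $K$' in a space is a virtual projective representation of $\Out K$. It need not be free. The higher homotopy groups of $B\Aut K$ are $p$-groups, so a subgroup $C\leq\Out K$ of order prime to $p$ lifts to an action on $K$, uniquely up to equivalence. The orbit space $K_{hC}$ is $\pi_\ast$-finite, and its $K$-coordinate turns out to be $\Z_p[\Out K/C]$.

\begin{corollary}
\label{Cor1}
\begin{enumerate}
\item[(a)] Any function from equivalence classes of $p$-finite spaces ($p$ varying) to an abelian group extends to a characteristic function on $\Top^\tame$.
\item[(b)] The group $K_0(\Top^\rx)$ is free abelian. A basis of $K_0(\Top^\rx)\otimes\Q$ is given by the point and the spaces $K_{hC}$, where $K$ is noncontractible and $p$-finite for some $p$, and $C$ runs over the conjugacy classes of cyclic subgroups of $\Out K$ of order prime to $p$.
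\end{enumerate}
\end{corollary}

\noindent So the existence half of Berman's theorem is true, on a larger class of spaces. The uniqueness half is false: $B\Sigma_3=(B\Z/3)_{h\Z/2}$ is linearly independent of all $p$-finite spaces.

Our second theorem concerns (4). Let $\Top_p^\ex$ be the smallest class of spaces which contains $\emptyset$ and the $p$-finite spaces, is closed under pushouts, and contains the total space of a fibration over a connected base whenever it contains the base and the fiber.

\begin{theorem}
\label{Thm2}
A fibration with tame fiber and $\pi_\ast$-finite base has tame total space. For every prime $p$, the spaces in $\Top_p^\ex$ are tame, and there is a function $\chi_p:\Top^\tame\to\Z[1/p]$ which:
\begin{itemize}
\item satisfies (1)--(3), and so is the Euler characteristic on finite complexes;
\item is the homotopy cardinality on $p$-finite spaces;
\item satisfies (4) whenever $F$ is tame and $B\in\Top_p^\ex$, in which case $E$ is tame.
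\end{itemize}
Its restriction to $\Top_p^\ex$ is the unique $\Q$-valued invariant satisfying (1)--(4).
\end{theorem}

\noindent This provides the function $\|-\|$ sought in the introduction of \cite{Yanovski}, at all primes. It is also asked there whether closing up under fibrations produces any new spaces. It does (Example \ref{Ex}).

In Section 2, we complete at a prime and use the Sullivan conjecture to calculate maps after finitely many suspensions. In Section 3, we filter the resulting stable $\infty$-category by the size of its cells and identify the layers. Section 4 shows that Smith theory can be applied to one layer at a time, which gives the results on fibrations. Section 5 returns to ordinary spaces.

\subsection{Related work}
\noindent Two ideas come from \cite{Berman}: to use Lurie's form of the Sullivan conjecture, and to order $p$-finite spaces from the top homotopy group down while discarding maps which factor through quotients. Our functors $\psi_L$ are modeled on Berman's functions $\delta_K$. We use none of the theorems of that paper, in which Yanovski \cite{Yanovski} has already noted a mistake. Its Section 3 arranges the $p$-finite spaces in an increasing sequence, although infinitely many precede $K(\Z/p,2)$, and then takes an infinite sum which is not shown to be locally finite. Its Section 4 needs completions of $\pi_\ast$-finite spaces to be finite colimits of $p$-finite spaces, which fails for $B\Sigma_3$.

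Yanovski's method is different. He extrapolates Morava K-theory Euler characteristics $\ell$-adically for a prime $\ell$ dividing $p-1$. Heuts and Patchkoria \cite{HP} study related chromatic invariants of infinite groups.

Reutter and Schommer-Pries \cite{RS} use Postnikov factorizations to prove a numerical nondegeneracy theorem for $\pi_\ast$-finite spaces. The shape of Theorem \ref{Thm1} is familiar from L\"uck's splitting for EI-categories \cite{Luck} and the tom Dieck splitting of equivariant A-theory \cite{BaDo}. Splitting classifying spaces by idempotents is classical; see \cite{HK}. Our Smith theory rests on work of Lannes, Dwyer--Wilkerson and Lannes--Zarati, and Section 5.1 adapts the methods of Brown, Quillen and Webb.

\section{Stable maps between $p$-complete spaces}
\subsection{Characteristic functions and K-theory}
\noindent Let $\cX$ be an $\infty$-category with finite colimits and a terminal object. Its \emph{Spanier--Whitehead category} is the stable $\infty$-category
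$$\SW(\cX)=\colim(\cX_\ast\xrightarrow{\Sigma}\cX_\ast\xrightarrow{\Sigma}\cdots).$$
We write $\KK(\cX)$ for the K-theory of $\cX_\ast$. Suspension induces $-1$ on it, so $\KK(\cX)\simeq\KK(\SW(\cX))$. The assignment $X\mapsto[X_+]\in K_0(\cX)$ is the universal characteristic function on $\cX$.

\begin{warning}
$\SW(\Top)$ is not a full subcategory of spectra, since its maps must be defined after finitely many suspensions. For example, it has no nonzero maps from the pointed space $B\Z/p$ to a sphere.
\end{warning}

\noindent We use the following standard properties \cite{Waldhausen,Barwick,BGT}.
\begin{itemize}
\item $\KK$ preserves filtered colimits, and takes a Verdier quotient by a thick subcategory to a fiber sequence.
\item (Cofinality) If every object of a stable $\infty$-category is a retract of an object in a given full stable subcategory, the inclusion is injective on $K_0$ and bijective on higher K-groups.
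\item (Additivity) Let $\cA,\cB$ be thick subcategories of an idempotent complete stable $\infty$-category, with $\map(\cA,\cB)=0$. The thick subcategory they generate consists of the extensions $A\to X\to B$ with $A\in\cA$ and $B\in\cB$, and its K-theory is $\KK(\cA)\oplus\KK(\cB)$.
\item $K_0(R)\cong K_0(\pi_0R)$ for a connective ring spectrum $R$.
\end{itemize}

\subsection{Completion at a prime}
\noindent Until Section 5.2, we fix $p$, and cohomology has coefficients in $\F_p$. A \emph{$p$-space} is a finite disjoint union of $p$-finite spaces. Let $\Top_p^\wedge$ be the $\infty$-category of Pro-objects in $p$-spaces, called \emph{$p$-profinite spaces}. It has all limits and colimits. We recall three facts; for the first two, see \cite[Lectures 26, 27, 31]{Lurie}.
\begin{enumerate}
\item[(P1)] Cohomology detects equivalences, takes cofiltered limits to colimits, and has Mayer--Vietoris sequences. Hence cofiltered limits commute with finite colimits.
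\item[(P2)] Completion $X\mapsto\hat X$ is left adjoint to $\Map(\ast,-):\Top_p^\wedge\to\Top$, and preserves cohomology. If $X$ is simply connected of finite type, then $\pi_i\Map(\ast,\hat X)\cong\pi_iX\otimes\Z_p$.
\item[(P3)] Pullback along a map of $p$-spaces commutes with colimits and with completion. This is formal, because its right adjoint preserves $p$-spaces.
\end{enumerate}

\begin{definition}
For $B$ a $p$-finite space, let $\cD_B=\SW((\Top_p^\wedge)_{/B})$. A \emph{cell} over $B$ is a $p$-finite space $L$ with a map to $B$. Let $\cC_B\subseteq\cD_B$ be the thick subcategory generated by the objects $L_+$ for all cells $L$. We drop the subscript when $B=\ast$.
\end{definition}

\noindent There are two exact functors $\cD_B\to\cD$: the \emph{fiber} $E\mapsto E_b$ at a point $b\in B$, and the \emph{total space}, which collapses the section of a pointed object.

The category $\cD_B$ is idempotent complete. It suffices to split idempotents in the homotopy category \cite[1.2.4.6]{HA}. Represent one by a self-map $e$ of a double suspension $X$, and let $X_e$ be the limit of $\cdots\xrightarrow{e}X\xrightarrow{e}X$. Then $X_e\vee X_{1-e}\to X$ is an equivalence by (P1), and it splits $e$. The dual argument, with telescopes, applies to $\SW(\Top)$.

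Here are the $p$-complete forms of our theorems.

\begin{theorem}
\label{Thm3}
There is an equivalence $\bigoplus_K\KK(\Sph_p[\Aut K])\simeq\KK(\cC)$, where $K$ runs over the equivalence classes of $p$-finite spaces. It takes the free module of rank one in the summand $K$ to the class of $K_+$.
\end{theorem}

\begin{theorem}
\label{Thm4}
There is a homomorphism $\chi:K_0(\cC)\to\Z[1/p]$ with $\chi(K_+)=|K|$ for all $p$-finite $K$, and with the following property. If $B$ is $p$-finite and $E\to B$ is a map in $\Top_p^\wedge$ whose fiber $F$ has $F_+\in\cC$, then $E_+\in\cC$ and $\chi(E_+)=|B|\chi(F_+)$.
\end{theorem}

\noindent Let $\Top_p^\rx\subseteq\Top_p^\wedge$ be generated by the $p$-finite spaces under finite colimits. By cofinality, Theorem \ref{Thm3} also calculates the higher K-groups of $\Top_p^\rx$. It shows that $K_0(\Top_p^\rx)$ is free on the $p$-finite spaces, as stated in \cite{Berman}.

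\subsection{The spectra $E(L)$}
\noindent For $K$ a $p$-finite space and $X=\lim X_\alpha$ a $p$-profinite space, put $X^K=\lim\Map(K,X_\alpha)\in\Top_p^\wedge$.

\begin{theorem}[Lurie {\cite[Lectures 28, 29]{Lurie}}]
\label{ThmLurie}
For every $p$-finite $K$, the endofunctor $X\mapsto X^K$ of $\Top_p^\wedge$ preserves finite colimits.
\end{theorem}

\noindent For a cell $L$ and a $p$-profinite space $E$ over $B$, let $\Gamma(L;E)$ be the fiber of $E^L\to B^L$ at the structure map of $L$. By Theorem \ref{ThmLurie} and (P3), $\Gamma(L;-)$ preserves finite colimits. For $E\in\cD_B$, we abbreviate the mapping spectrum by
$$E(L)=\map_{\cD_B}(L_+,E).$$

We will often use the following interchange principle.
\begin{enumerate}
\item[($\dagger$)] Consider a cofiltered diagram of uniformly bounded below spectra whose homotopy groups are finitely generated $\Z_p$-modules. Its limit commutes with homotopy groups, with mod $p$ homology, and with colimits indexed by a space with finite skeleta.
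\end{enumerate}
Indeed, derived limits of compact groups vanish, which gives the first claim. For the others, in each range of degrees we may replace $H\F_p$, or the indexing space, by a finite skeleton. Note that $\pi_\ast$-finite spaces have models with finite skeleta.

\begin{proposition}
\label{PropMap}
Let $E=\lim E_\alpha$ be a cofiltered limit of $p$-spaces over $B$, and $L$ a cell. There is a natural equivalence
$$E_+(L)\simeq\lim_\alpha\Sph_p[\Map_B(L,E_\alpha)].$$
The mod $p$ homology of $E_+(L)$ is dual to $H^\ast\Gamma(L;E)$, and that of $\colim_{b\in B}E_+(b)$ is dual to $H^\ast E$.
\end{proposition}

\begin{proof}
Put $W_\alpha=\Map_B(L,E_\alpha)$. By definition,
$$\pi_iE_+(L)=\colim_m\pi_{i+m}\Map(\ast,\Gamma(L;\Sigma^mE_+)).$$
Since $\Gamma(L;-)$ preserves finite colimits and the terminal object, we have $\Gamma(L;\Sigma^mE_+)\simeq\Sigma^m\Gamma(L;E)_+$. By (P1), this is the limit of the completions of the spaces $\Sigma^mW_{\alpha+}$. For $m\geq2$, (P2) and the vanishing of derived limits identify the $m$th group above with
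$$\lim_\alpha\big(\pi_{i+m}(\Sigma^mW_{\alpha+})\otimes\Z_p\big).$$
By the Freudenthal theorem, these groups stabilize at a value of $m$ independent of $\alpha$. For a constant diagram, we conclude that the canonical map $\Sigma^\infty_+W_\alpha\to E_{\alpha+}(L)$ is a $p$-completion. In general, we conclude that $E_+(L)\to\lim E_{\alpha+}(L)$ is an equivalence. The statements about homology follow from ($\dagger$).
\end{proof}

\noindent Every object of $\cD_B$ is a shift of the cofiber of a map $B_+\to E_+$. So the spectrum $X(L)$ is $p$-complete and bounded below for every $X\in\cD_B$.

In particular, the action of $\Aut_BL$ on $L_+$ extends to a ring map
$$R_L:=\Sph_p[\Aut_BL]\longrightarrow\map(L_+,L_+).$$
This gives an exact functor $\Perf(R_L)\to\cC_B$, written $M\mapsto M\otimes L$, which takes $R_L$ to $L_+$. A finitely generated projective $\pi_0R_L$-module $P$ lifts to a perfect $R_L$-module, which we also call $P$. If $P$ is the image of an idempotent $r\times r$ matrix, then $P\otimes L$ is the image of the same matrix acting on $L_+^{\oplus r}$.

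\section{Calculation of $p$-complete K-theory}
\noindent We now filter $\cC_B$ and calculate maps in the successive quotients. Theorem \ref{Thm3} needs only $B=\ast$, but Section 4 needs the relative case.

\subsection{Quotients of cells}
\noindent If $L$ is a cell over $B$, all components of its fiber $L_b$ are equivalent, because $L$ is connected. For the same reason, base points play no role in the next definition.

\begin{definition}
The \emph{size} of $L$ is the sequence $s(L)=(|\pi_nL_b|)_{n\geq1}$. Two sizes are compared at the largest index where they differ. A map of cells $L\to S$ is:
\begin{itemize}
\item a \emph{covering} if $L_b\to S_b$ is bijective on $\pi_n$ for all $n\geq1$;
\item a \emph{quotient map} if $L_b\to S_b$ is bijective on $\pi_0$ and surjective on $\pi_n$ for all $n\geq1$.
\end{itemize}
A quotient map is \emph{proper} if it is not an equivalence. Let $J(L)$ be the full subcategory of cells under $L$ spanned by the proper quotient maps.
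\end{definition}

\noindent The sizes are well-ordered, with order type $\omega^\omega$. Up to equivalence, there are finitely many cells of each size.

\begin{lemma}
\label{LemFact}
Let $f:L\to L'$ be a map of cells with $s(L')\leq s(L)$. The $\infty$-category of factorizations $L\to S\to L'$ of $f$ with $S\in J(L)$ is empty if $f$ is a covering, and weakly contractible otherwise.
\end{lemma}

\begin{proof}
All homotopy groups in this proof are those of the fibers over $b$. If $f$ is a covering, the first map in any factorization is injective on homotopy groups, so it is not a proper quotient map.

Otherwise, let $n\geq1$ be the largest degree in which $f$ is not bijective. The sizes agree above $n$, so $|\pi_nL'_b|\leq|\pi_nL_b|$. Therefore $f$ is not injective on $\pi_n$. In any factorization through $S\in J(L)$, both maps are bijective on $\pi_{>n}$.

Let $S\to\bar S\to L'$ be the Moore--Postnikov factorization in which the first map has $(n-1)$-connected fibers and the second has $(n-1)$-truncated fibers. It is functorial, and commutes with passage to fibers over $b$. The map $S\to\bar S$ is bijective on $\pi_i$ for $i\neq n$, and on $\pi_n$ it is the surjection onto the image in $\pi_nL'_b$. Thus $\bar S\in J(L)$. The same construction applied to $f$ gives $L\to\bar L\to L'$, and $\bar L\in J(L)$ because $f$ is not injective on $\pi_n$. The natural maps $S\to\bar S\leftarrow\bar L$ connect the identity functor to a constant functor.
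\end{proof}

\subsection{The functors $\psi_L$}
\noindent For a cell $L$, define an exact functor from $\cD_B$ to spectra by
$$\psi_L(E)=\cofib\Big(\colim_{S\in J(L)^{\mathrm{op}}}E(S)\to E(L)\Big).$$
It has a finite description. For $k\geq-1$, let $N_k(L)$ be the space of chains of proper quotient maps
$$L=S_{-1}\to S_0\to\cdots\to S_k.$$
This is a finite union of $\pi_\ast$-finite spaces, empty for large $k$. The noninvertible arrows of $J(L)$ are the proper quotient maps, and these are closed under composition. So the simplicial space $\Map([\bullet],J(L))$ is obtained from the semisimplicial space $N_\bullet(L)$ by freely adding degeneracies. The Bousfield--Kan formula becomes
\begin{equation}
\label{BK}
\psi_L(E)\simeq\cofib\Big(\big|\,[k]\mapsto\colim_{N_k(L)}E(S_k)\,\big|\to E(L)\Big),\tag{$\ast\ast$}
\end{equation}
where the semisimplicial realization is a finite colimit. It follows that $\psi_L(E)$ is bounded below. It is also $p$-complete, since each of its homotopy groups is that of a finite colimit of $p$-complete spectra.

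Let $\cC_B^{<s}\subseteq\cC_B^{\leq s}$ be the thick subcategories generated by the cells of size $<s$ and $\leq s$, respectively.

\begin{lemma}
\label{LemPsi}
Let $L$ be a cell of size $s$.
\begin{enumerate}
\item[(a)] If $s(L')\leq s$, then $\psi_L(L'_+)\simeq\Sph_p[\Cov(L,L')]$, where $\Cov(L,L')\subseteq\Map_B(L,L')$ is the space of coverings. In particular, $\psi_L$ vanishes on $\cC_B^{<s}$.
\item[(b)] $\psi_L(E)$ is naturally the mapping spectrum from $L_+$ to $E$ in $\cD_B/\cC_B^{<s}$.
\item[(c)] $R_L$ maps by an equivalence to the endomorphism ring of $L_+$ in $\cD_B/\cC_B^{<s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber over $f$ of
$$\colim_{S\in J(L)^{\mathrm{op}}}\Map_B(S,L')\to\Map_B(L,L')$$
is the classifying space of the category in Lemma \ref{LemFact}. So this map is the inclusion of the complement of $\Cov(L,L')$. For a space $W$ of finite type, $\Sph_p[W]=\Sph_p\otimes\Sigma^\infty_+W$, and the right side preserves colimits. Now (a) follows from Proposition \ref{PropMap}, since coverings preserve size.

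For an exact functor $h$ from $\cD_B$ to spectra, put $h^\sharp(E)=\colim h(\cofib(N\to E))$, a filtered colimit over the maps $N\to E$ with $N\in\cC_B^{<s}$. If $h=\map(X,-)$, then $h^\sharp$ is the functor corepresented by $X$ in the Verdier quotient \cite[Theorem I.3.3]{NS}. The operation $\sharp$ preserves colimits, and it kills $\map(S_+,-)$ for $S\in J(L)$, since $s(S)<s$. Hence $\map(L_+,-)^\sharp\simeq\psi_L^\sharp$. By (a), $\psi_L^\sharp\simeq\psi_L$, which proves (b).

Finally, a covering $L\to L$ is an equivalence, because $\pi_1L$ is finite. So (c) follows from (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Over a point, every covering is an equivalence. By Lemma \ref{LemPsi}, the composite
$$\prod_{s(K)=s}\Perf(R_K)\to\cC^{\leq s}\to\cC^{\leq s}/\cC^{<s}$$
is therefore fully faithful. Its source is idempotent complete and its image contains the generators, so it is an equivalence. This splits the localization sequence:
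$$\KK(\cC^{\leq s})\simeq\KK(\cC^{<s})\oplus\bigoplus_{s(K)=s}\KK(R_K).$$
The category $\cC^{<s}$ is zero for the least $s$, and otherwise is the filtered union of the $\cC^{\leq t}$ with $t<s$. By transfinite induction, the functors $-\otimes K$ induce an equivalence $\bigoplus_{s(K)\leq s}\KK(R_K)\to\KK(\cC^{\leq s})$. Take the union over $s$.
\end{proof}

\section{Fibrations}
\noindent The difficulty in Theorem \ref{Thm4} is that an action on a space need not respect any cell structure. We will show that it suffices to treat the largest cells, which form an object with finite homology, so that Smith theory applies.

Until the proof of Theorem \ref{Thm4}, let $B=K(\Z/p,d)$ with $d\geq1$, and let $b\in B$. A spectrum is \emph{$\F_p$-finite} if its total mod $p$ homology is finite dimensional.

\subsection{Two finiteness lemmas}
\noindent We need the following facts about Lannes' functor $T$ for the group $\Z/p$. Here $t$ is a generator of $H^2(B\Z/p)$.
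\begin{itemize}
\item $TH^\ast X\cong H^\ast(X^{B\Z/p})$ for every $p$-profinite space $X$ \cite{Lannes,Morel}.
\item $TM\cong M$ for every finite unstable module $M$ \cite{Lannes}.
\item Let $M$ be an unstable $H^\ast B\Z/p$-module, finitely generated over $H^\ast B\Z/p$, and let $T_{\mathrm{id}}M$ be the summand of $TM$ belonging to the identity of $\Z/p$. Then $M\to T_{\mathrm{id}}M$ is an isomorphism after inverting $t$ \cite{DW,LZ}.
\end{itemize}

\begin{lemma}[Smith theory]
\label{LemSmith}
Suppose $Y\in\cD_B$ and $Y(b)$ is $\F_p$-finite. Then $Y(B)$ is $\F_p$-finite. If moreover $Y(B)=0$, then $Y(b)_{h\Z/p}$ is $\F_p$-finite when $d=1$, and $Y(b)=0$ when $d\geq2$.
\end{lemma}

\begin{proof}
After a shift, $Y$ is a $p$-profinite space over $B$ with a section. Proposition \ref{PropMap} translates the lemma into statements about the cohomology of $Y_b$, $\Gamma=\Gamma(B;Y)$, and $Y$. In particular, $H^\ast Y_b$ is finite.

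Let $d=1$. By the Serre spectral sequence, $H^\ast Y$ is finitely generated over $\F_p[t]$. The part of $Y^B$ over the identity component of $B^B$ is $B\times\Gamma$, so
$$t^{-1}H^\ast Y\cong t^{-1}H^\ast B\otimes H^\ast\Gamma.$$
Thus $H^\ast\Gamma$ is finite. If $\Gamma$ is acyclic, then $H^\ast(Y,B)$ is finitely generated and $t$-torsion, hence finite.

For $d\geq2$, we show by induction that $\Gamma\simeq Y_b$. Any $X$ with finite cohomology satisfies $X\simeq X^{\Omega B}$. For $d=2$ this follows from the first two facts above, and for $d>2$ it is the inductive hypothesis applied to a trivial fibration. The \v{C}ech nerve of $b\to B$ expresses $\Gamma$ as a totalization with terms $Y_b^{(\Omega B)^k}$. (For a $p$-space the totalization is reached at a finite stage, and the general case follows by taking limits.) This cosimplicial object is constant with value $Y_b$.
\end{proof}

\noindent Let $G$ be a group in spaces whose underlying space is a $p$-space, such as $\Aut_BL$. A \emph{Sylow subgroup} of $G$ is the preimage of a Sylow $p$-subgroup of $\pi_0G$.

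\begin{lemma}
\label{LemPerf}
Let $Q\leq G$ be a Sylow subgroup and $M$ a $p$-complete, bounded below $\Sph_p[G]$-module. If $M_{hQ}$ is $\F_p$-finite, then $M$ is perfect. If $M_{hQ}=0$, then $M=0$.
\end{lemma}

\begin{proof}
Suppose $M\neq0$, with lowest homotopy group $\pi_mM$. By completeness, $\pi_mM/p\neq0$. The augmentation ideal of $\F_p[\pi_0Q]$ is nilpotent, so
$$H_m(M_{hQ};\F_p)=(\pi_mM/p)_{\pi_0Q}\neq0.$$
This proves the last claim. Choose a map $\Sigma^m\Sph_p[Q]\to M$ representing a nonzero class in this group. Passing to its cofiber lowers the dimension of $H_\ast(M_{hQ};\F_p)$ by one. By induction, $M$ is perfect over $\Sph_p[Q]$. The index of $Q$ is prime to $p$, so the transfer exhibits $M$ as a retract of the perfect module $M\otimes_{\Sph_p[Q]}\Sph_p[G]$.
\end{proof}

\subsection{The functors $\psi_K$ in families}
\noindent Fix a $p$-finite space $K$ and a Sylow subgroup $Q\leq\Aut K$. Then $BQ$ is $p$-finite, and a map $\rho:B\to BQ$ classifies a cell $L_\rho\to B$ with fiber $K$.

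\begin{lemma}
\label{LemFam}
For each $E\in\cD_B$, there is an object $Y\in\cD_B$ such that
$$Y(b)\simeq\psi_K(E_b)_{hQ}\quad\text{and}\quad Y(B)\simeq\colim_{\rho\in\Map(B,BQ)}\psi_{L_\rho}(E),$$
where the first equivalence is natural in $b\in B$.
\end{lemma}

\begin{proof}
Put $Z_k=N_k(K)_{hQ}$ for $k\geq-1$. We first check that $Z_k$ is a $p$-space. This holds for $Z_{-1}=BQ$. The fibers of the map $Z_k\to Z_{k-1}$ which forgets $S_k$ have the form $N_0(S)$, so it suffices to consider these.

The loop space of $N_0(S)$ at $S\to S'$ is the space of automorphisms of $S'$ under $S$. Choosing a base point in $S$, we can write it as the fiber of $\Aut_\ast(S')\to\Map_\ast(S,S')$, a map of $p$-spaces. It remains to see that its $\pi_0$ is a $p$-group. The kernel of the map from this group to $\pi_0\Aut_\ast(S')$ is a quotient of $\pi_1\Map_\ast(S,S')$, hence a $p$-group. The image acts trivially on $\pi_\ast S'$, since $S\to S'$ is a quotient map. Classes of pointed self-equivalences acting trivially on $\pi_\ast S'$ form a $p$-group, because the Postnikov tower filters this group by subquotients of the groups $H^n(\tau_{<n}S',\ast;\pi_nS')$. So $Z_k$ is a $p$-space.

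For a $p$-space $X$ over $B$, let $Z_k(X)$ be the space of triples consisting of a point $b\in B$, a chain $(S_{-1}\to\cdots\to S_k)\in Z_k$, and a map $S_k\to X_b$. It fibers over $B\times Z_k$ with $p$-space fibers, so it is a $p$-space over $B$. Extend this functor to $p$-profinite $X=\lim X_\alpha$ by cofiltered limits. Omitting terms of the chain makes $Z_\bullet(X)$ an augmented semisimplicial object, empty in large degrees. We may therefore form the finite colimit
$$Y_X=\cofib\big(|Z_\bullet(X)_+|\to Z_{-1}(X)_+\big)\in\cD_B.$$

Let $B'$ be either $\{b\}$ or $B$. A map $\sigma:B'\to Z_k$ consists of a map $\rho:B'\to BQ$ and a chain of proper quotient maps $S_{-1}^\sigma\to\cdots\to S^\sigma_k$ of cells over $B'$, beginning with the cell classified by $\rho$. A lift of $\sigma$ to a section of $Z_k(X_\alpha)$ over $B'$ is a map $S_k^\sigma\to X_\alpha$ over $B$. By Proposition \ref{PropMap} and ($\dagger$),
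\begin{align*}
Z_k(X)_+(B')&\simeq\lim_\alpha\colim_{\sigma\in\Map(B',Z_k)}\Sph_p[\Map_B(S_k^\sigma,X_\alpha)]\\
&\simeq\colim_{\sigma\in\Map(B',Z_k)}X_+(S_k^\sigma).
\end{align*}
These equivalences are natural in $X$, in $b$, and in the face maps. Comparing with \eqref{BK}, we see that $Y_X$ has the required properties for $E=X_+$. A general $E$ is a shift of the cofiber of the map $B_+\to X_+$ given by a section, and we take the same shift of the cofiber of $Y_B\to Y_X$.
\end{proof}

\noindent When $d=1$, write $K^b$ for the cell $K\to\{b\}\to B$. It corresponds to the free $\Z/p$-space $K\times\Z/p$, so it has the same size as $K$, and $\Aut_BK^b=\Aut K\times\Z/p$. Quotient maps are bijective on the components of the fiber, so $S\mapsto S^b$ is an equivalence $J(K)\simeq J(K^b)$. Hence $\psi_{K^b}(E)\simeq\psi_K(E_b)$, naturally in $K$ and $b$.

\begin{lemma}
\label{LemTop}
Let $E\in\cD_B$ with $E_b\in\cC^{\leq s}$.
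\begin{enumerate}
\item[(a)] For every cell $L$ of size $s$ with connected fiber, $\psi_L(E)$ is a perfect $R_L$-module.
\item[(b)] Suppose all the modules in (a) vanish, and let $K$ be $p$-finite of size $s$. If $d\geq2$, then $\psi_K(E_b)=0$. If $d=1$, then $\psi_{K^b}(E)$ is a perfect $R_{K^b}$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ have size $s$, and take $Y$ as in Lemma \ref{LemFam}. By Lemma \ref{LemPsi}, $\psi_K$ takes each generator of $\cC^{\leq s}$ to $R_K$ or $0$. So $\psi_K(E_b)$ is perfect, and $Y(b)$ is $\F_p$-finite. By Lemma \ref{LemSmith}, so is $Y(B)$.

Suppose $L$ has fiber $K$. Then $B\Aut_BL$ is a component of $\Map(B,B\Aut K)$. Over it, the map
$$\Map(B,BQ)\to\Map(B,B\Aut K)$$
is a covering space with fiber $(\Out K/\pi_0Q)^{\pi_1B}$. This set has cardinality prime to $p$, since $\pi_1B$ is a $p$-group. Some component of the covering space therefore has degree prime to $p$. That component is $p$-finite, so it is $BQ'$ for a Sylow subgroup $Q'\leq\Aut_BL$. Hence $\psi_L(E)_{hQ'}$ is a summand of $Y(B)$, and Lemma \ref{LemPerf} gives (a).

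In (b), we have $Y(B)=0$. Lemma \ref{LemSmith} says that $\psi_K(E_b)_{hQ}=0$ if $d\geq2$, and that $\psi_K(E_b)_{h(Q\times\Z/p)}$ is $\F_p$-finite if $d=1$. Apply Lemma \ref{LemPerf} again.
\end{proof}

\subsection{Multiplicativity}
\noindent Call a cell \emph{basic} if it has connected fiber, or if $d=1$ and it has the form $K^b$. Let $\cA\subseteq\cC_B$ be the smallest full stable subcategory containing $M\otimes L$ for all basic $L$ and all $M\in\Perf(R_L)$. We do not close it under retracts.

\begin{proposition}
\label{PropCell}
If $E\in\cD_B$ and $E_b\in\cC$, then $E\in\cA$.
\end{proposition}

\begin{proof}
Suppose $E_b\in\cC^{\leq s}$. By transfinite induction, we may assume that every object with fiber in $\cC^{<s}$ belongs to $\cA$. (For the least $s$, an object with zero fiber is zero, by the Serre spectral sequence and (P1).) In particular, $\cC_B^{<s}\subseteq\cA$.

We can modify $E$ as follows. Let $L_1,\ldots,L_r$ be basic cells of size $s$, with no coverings $L_i\to L_j$ for $i\neq j$, such that each $\psi_{L_i}(E)$ is perfect. By Lemma \ref{LemPsi}, there is an evaluation map
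$$A=\bigoplus_i\psi_{L_i}(E)\otimes L_i\longrightarrow E$$
in $\cD_B/\cC_B^{<s}$, and it induces an equivalence on each $\psi_{L_i}$. Represent it by maps $A\leftarrow A'\to E$ in $\cD_B$, where $A'\to A$ has cofiber in $\cC_B^{<s}$. Then $A'\in\cA$ and $A'_b\in\cC^{\leq s}$. Replacing $E$ by the cofiber of $A'\to E$, we may thus assume that $\psi_{L_i}(E)=0$ for all $i$.

First do this for all cells of size $s$ with connected fiber, as Lemma \ref{LemTop}(a) allows. If $d\geq2$, Lemma \ref{LemTop}(b) now gives $\psi_K(E_b)=0$ for all $K$ of size $s$. If $d=1$, it allows a second modification using the cells $K^b$ of size $s$, after which the same conclusion holds.

By Lemma \ref{LemPsi}(b), the image of $E_b$ in $\cC^{\leq s}/\cC^{<s}$ now receives no nonzero maps from shifts of the generators. So it is zero, which means $E_b\in\cC^{<s}$. The inductive hypothesis finishes the proof.
\end{proof}

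\begin{proof}[Proof of Theorem \ref{Thm4}]
For $W$ a finite group and $P$ a finitely generated projective $\Z_p[W]$-module, let $\rk_WP$ be the $\Z_p$-rank of the coinvariants $P_W$. It is unchanged by induction along any homomorphism of finite groups. By Theorem \ref{Thm3}, we may define $\chi$ by
$$\chi(P\otimes K)=\rk_{\Out K}(P)\cdot|K|.$$

Suppose first that $B=K(\Z/p,d)$. The total space and fiber functors carry $\cA$ into $\cC$. By Proposition \ref{PropCell}, it suffices to check that $\chi$ of the total space is $|B|$ times $\chi$ of the fiber on generators of $K_0(\cA)$. These are the objects $P\otimes L$, where $L$ is basic and $P$ is projective over $\Z_p[W]$, with $W=\pi_0\Aut_BL$.

The total space of $P\otimes L$ is obtained by inducing $P$ along $W\to\Out L$, so it has $\chi=\rk_W(P)|L|$. If $L$ has connected fiber $K$, then the fiber of $P\otimes L$ is obtained by inducing along $W\to\Out K$. It has $\chi=\rk_W(P)|K|$, and $|L|=|B||K|$, as required.

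If $L=K^b$, then $|L|=|K|$ and $W=\Out K\times\Z/p$. The fiber is obtained by restricting $P$ to $\Out K$. The module $P_{\Out K}$ is projective, hence free, over the local ring $\Z_p[\Z/p]$. So $\rk_{\Out K}P=p\rk_WP$, which is the required identity since $|B|=1/p$.

Finally, a noncontractible $p$-finite space $B$ admits a map to some $K(\Z/p,d)$ which is surjective on $\pi_d$: take $d$ minimal with $\pi_dB\neq0$. Its fiber $B'$ is $p$-finite and has smaller size. The fiber of $E\to K(\Z/p,d)$ is $E\times_BB'$, so the theorem follows by induction.
\end{proof}

\noindent The following consequence answers the last question of \cite{Berman}.

\begin{corollary}
Let $E\to B$ be a map in $\Top_p^\wedge$ with $B\in\Top_p^\rx$, whose fibers are all equivalent to $F$. If $F_+\in\cC$, then $E_+\in\cC$ and $\chi(E_+)=\chi(F_+)\chi(B_+)$.
\end{corollary}

\begin{proof}
Pullback along $E\to B$ is a cofiltered limit of pullbacks along maps of $p$-spaces, so it preserves finite colimits by (P1) and (P3). The class of bases for which the statement holds is therefore closed under finite colimits. It contains the $p$-finite spaces by Theorem \ref{Thm4}.
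\end{proof}

\section{Calculation of K-theory}
\subsection{Finite group actions}
\noindent To reach all $\pi_\ast$-finite spaces, we must allow fundamental groups which are not $p$-groups. Integers prime to $p$ act invertibly on $\cD$, by (P1). If a group $C$ of order prime to $p$ acts on a space $F$, then a cohomology calculation identifies $(F_{hC})^\wedge_+$ with the image of the averaging idempotent of $C$ on $\hat F_+$. In particular, for $K$ a $p$-finite space and $C\leq\Out K$ of order prime to $p$,
$$(K_{hC})^\wedge_+\simeq\Z_p[\Out K/C]\otimes K.$$

\begin{lemma}
\label{LemGroup}
Let a finite group $G$ act on a space $F$ with $\hat F_+\in\cC$. Then $(F_{hG})^\wedge_+\in\cC$. Its class in $K_0(\cC)\otimes\Q$ is a linear combination of the classes of $(F_{hH})^\wedge_+$, where $H\leq G$ has a normal $p$-subgroup with cyclic quotient of order prime to $p$.
\end{lemma}

\begin{proof}
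We induct on $|G|$, the trivial group being clear. If $G$ has a normal $p$-subgroup $N\neq1$, then $(F_{hN})^\wedge_+\in\cC$ by Theorem \ref{Thm4} and (P3). Apply the inductive hypothesis to the action of $G/N$ on $F_{hN}$.

Otherwise, let $\Delta$ be the order complex of the poset of nontrivial $p$-subgroups of $G$, which may be empty. Its simplices have proper stabilizers. By a theorem of Brown, Quillen and Webb \cite{Brown,Quillen,Webb}, its augmented chain complex with coefficients in $\Z_{(p)}$ is perfect over $\Z_{(p)}[G]$.

Start with the double suspension of the cofiber of $\Delta_+\to S^0$. Attach finitely many free $G$-cells to obtain a pointed $G$-complex $W$ which is $n$-dimensional and $(n-1)$-connected, for some large $n$. Then $P=H_n(W;\Z_{(p)})$ is $\Z_{(p)}$-free and has finite projective dimension over $\Z_{(p)}[G]$, so it is projective.

For a pointed $G$-space $V$, let $\Phi(V)\in\cD$ be the completion of the reduced orbits $(F_+\wedge V)_{hG}$. This functor preserves cofiber sequences, and $\Phi(G/H_+)=(F_{hH})^\wedge_+$. Apart from the base point, $W$ has exactly one cell with stabilizer $G$. By induction, it suffices to prove both claims for $\Phi(W)$ in place of $\Phi(S^0)$.

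Choose a map $\bigvee_rG_+\wedge S^n\to W$ which is surjective on $H_n$, and an idempotent $r\times r$ matrix $e$ over $\Z_{(p)}[G]$ whose image maps isomorphically to $P$. Let $P\otimes_G\hat F_+\in\cC$ be the image of $e$ on $\hat F_+^{\oplus r}$. The reduced chains of $(F_+\wedge V)_{hG}$ are the derived tensor product of $C_\ast F$ and $\tilde C_\ast V$ over $\Z[G]$. Hence $\Sigma^nP\otimes_G\hat F_+\to\Phi(W)$ is an isomorphism on cohomology, and $\Phi(W)\in\cC$.

The character of $P$ is rational valued, and vanishes on elements of order divisible by $p$. It is therefore a rational combination of the characters of $\Z_{(p)}[G/C]$, with $C$ cyclic of order prime to $p$. Projective $\Z_{(p)}[G]$-modules are determined by their characters \cite{Swan}, and $\Z_{(p)}[G/C]\otimes_G\hat F_+\simeq(F_{hC})^\wedge_+$. This proves the second claim.
\end{proof}

\begin{proposition}
\label{PropPi}
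Let $B$ be a $\pi_\ast$-finite space.
\begin{enumerate}
\item[(a)] If $F\to E\to B$ is a fiber sequence of spaces and $\hat F_+\in\cC$, then $\hat E_+\in\cC$.
\item[(b)] The class of $\hat B_+$ in $K_0(\cC)\otimes\Q$ is a linear combination of the classes $\Z_p[\Out K/C]\otimes K$, with $K$ a $p$-finite space and $C$ cyclic of order prime to $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
The universal cover of $B$ is a product $\tilde B=B_p\times B'$ of simply connected spaces, where $B_p$ is $p$-finite and $B'$ is mod $p$ acyclic. So $E\times_BB_p\to E\times_B\tilde B$ is an equivalence after completion. Theorem \ref{Thm4} and (P3) apply to its source. Now (a) follows from Lemma \ref{LemGroup} for the action of $\pi_1B$ on $E\times_B\tilde B$.

For (b), the same lemma reduces us to the case where $\pi_1B$ has a normal $p$-subgroup $N$ with cyclic quotient $C$ of order prime to $p$. The completion of $\tilde B_{hN}$ is the $p$-finite space $K=(B_p)_{hN}$. Thus $\hat B_+$ is the image of the averaging idempotent of $C$ on $K_+$, which depends only on the image of $C$ in $\Out K$.
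\end{proof}

\subsection{Assembling the primes}
\noindent Now let $p$ vary, and write $\cC_p$ for $\cC$ and $\hat X_p$ for completion. Let $\cE\subseteq\SW(\Top)$ be the thick subcategory generated by the $p$-finite spaces for all $p$. A space $X$ is tame exactly when $X_+\in\cE$. So tame spaces are closed under finite colimits, and $\SW(\Top^\tame)=\cE$.

For a $p$-finite space $K$, a base point gives a splitting $K_+\simeq\tilde K\oplus S^0$. Let $\cE_p\subseteq\cE$ be the thick subcategory generated by the objects $\tilde K$ for a fixed $p$.

\begin{lemma}
\label{LemGlobal}
Let $X\in\SW(\Top)$ have finitely generated integral homology in each degree.
\begin{enumerate}
\item[(a)] For $A\in\cE_p$, completion gives an equivalence $\map(A,X)\simeq\map(\hat A_p,\hat X_p)$.
\item[(b)] $X\in\cE$ if and only if $H_\ast(X;\Z[1/N])$ is bounded for some $N\geq1$ and $\hat X_p\in\cC_p$ for all $p$.
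\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we may assume that $A=\tilde K$ and that $X$ is a simply connected pointed space. By (P2), the fiber of $X\to\Map(\ast,\hat X_p)$ has uniquely $p$-divisible homotopy groups. The reduced homology of $K$ is $p$-power torsion, so by obstruction theory this map induces an equivalence on $\Map_\ast(K,-)$. The same holds for all suspensions of $X$, which proves (a).

Thus completion identifies $\cE_p$ with a thick subcategory of $\cC_p$. Together with $S^0$ it generates $\cC_p$, and $\map(\tilde K,S^0)=0$ by Proposition \ref{PropMap}. So additivity applies to $\cE_p$ and the thick subcategory of $\cC_p$ generated by $S^0$.

The conditions in (b) define a thick subcategory containing the generators of $\cE$, so they are necessary. Conversely, suppose they hold. For each $p\mid N$, additivity gives $A_p\in\cE_p$ and a map from its completion to $\hat X_p$ whose cofiber has finite mod $p$ cohomology. Lift it to a map $A_p\to X$ using (a). The cofiber of $\bigoplus_{p\mid N}A_p\to X$ has finitely generated homology in each degree, and its homology is bounded with coefficients in $\Z[1/N]$ and in $\F_p$ for each $p\mid N$. So its total integral homology is finitely generated. After suspension it is a finite complex, and therefore $X\in\cE$.
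\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $F\to E\to B$ have $F$ tame and $B$ $\pi_\ast$-finite. By the Serre spectral sequence, $E$ has finitely generated homology in each degree. Choose $N$ divisible by the orders of the homotopy groups of $B$, and such that $H_\ast(F;\Z[1/N])$ is bounded. Then $H_\ast(E;\Z[1/N])=H_\ast(F;\Z[1/N])_{\pi_1B}$ is bounded. By Proposition \ref{PropPi}(a) and Lemma \ref{LemGlobal}(b), $E$ is tame.

Define $\chi_p(X)$ by applying the homomorphism of Theorem \ref{Thm4} to the $p$-completion of $X_+$. It satisfies (1)--(3), and is the homotopy cardinality on $p$-finite spaces.

Let $\cB$ be the class of tame spaces $B$ with the following property: if the fibers of $E\to B$ are tame and all have $\chi_p=r$, then $E$ is tame and $\chi_p(E)=r\chi_p(B)$. It contains $\emptyset$, and it contains the $p$-finite spaces by Theorem \ref{Thm4} and (P3). It is closed under pushouts, since pullback of spaces preserves them.

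Suppose $B''\to B\to B'$ is a fiber sequence with $B'$ connected and $B',B''\in\cB$. Then $B$ is tame and $\chi_p(B)=\chi_p(B'')\chi_p(B')$. Given $E\to B$ as above, the fibers of $E\to B'$ are tame with $\chi_p=r\chi_p(B'')$. So $E$ is tame with $\chi_p(E)=r\chi_p(B)$, and $B\in\cB$. We conclude that $\Top_p^\ex\subseteq\cB$.

For uniqueness, the fiber sequences $\Omega K\to\ast\to K$ determine the values on $p$-finite spaces, by induction on the degree of the top homotopy group. Rules (1), (3) and (4) then determine all other values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
By Lemma \ref{LemGlobal}(a), there are no nonzero maps from $\cE_p$ to finite spectra, or to $\cE_q$ for $q\neq p$. Additivity and passage to a filtered colimit give
$$\KK(\cE)\simeq\KK(\Sph)\oplus\bigoplus_p\KK(\cE_p).$$
Likewise $\KK(\cC_p)\simeq\KK(\Sph_p)\oplus\KK(\cE_p)$, where $\KK(\Sph_p)$ is the summand $K=\ast$ of Theorem \ref{Thm3}. Therefore $\KK(\cE_p)$ projects by an equivalence to the sum of the other summands. This proves the formula.

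By Theorem \ref{Thm2} with $F=\ast$, every $\pi_\ast$-finite space is tame. So $\SW(\Top^\rx)$ is a full stable subcategory of $\cE$ containing the generators, and cofinality gives the rest.
\end{proof}

\noindent The proof identifies the coordinates of a tame space $X$ in \eqref{K0}. The first is its Euler characteristic in rational homology, $\chi_\Q(X)$. The coordinate $P_K(X)$ at a noncontractible $p$-finite space $K$ is that of its $p$-completion in Theorem \ref{Thm3}.

\begin{proof}[Proof of Corollary \ref{Cor1}]
For (a), a function $f$ is extended by the finite sum
$$\bar f(X)=\chi_\Q(X)f(\ast)+\sum_p\sum_K\rk_{\Out K}(P_K(X))\,\big(f(K)-f(\ast)\big).$$

For (b), the group \eqref{K0} is free abelian by the Krull--Schmidt theorem, so its subgroup $K_0(\Top^\rx)$ is too. Consider the generator of the summand $\Z$, together with the classes $\Z_p[\Out K/C]$ for the pairs $(K,C)$ in the statement. They are linearly independent, because the character of $\Z_p[\Out K/C]$ is nonzero exactly on the conjugates of elements of $C$. By Proposition \ref{PropPi}(b), their rational span contains $K_0(\Top^\rx)$.

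The space $K_{hC}$ has $\chi_\Q=1$ and $P_K=\Z_p[\Out K/C]$. For $q\neq p$, its $q$-completion is $BC_q$, where $C_q$ is the Sylow $q$-subgroup of $C$. So its only other nonzero coordinates are free modules of rank one, at the spaces $BC_q$ with $q$ dividing $|C|$. Order the proposed basis with the point first, then the pairs with $C=1$, then the rest. It is obtained from the independent classes above by a unitriangular substitution, so it is a basis of their span.
\end{proof}

\begin{example}
\label{Ex}
For every $p$, some space in $\Top_p^\ex$ is not a finite colimit of $p$-finite spaces.
\end{example}

\begin{proof}
Let $V$ be the field with $p^{p+1}$ elements, $K=BV$, and $C=V^\times\leq W=\Out K$. The averaging idempotent of $C$ acts on $\tilde K\in\cE_p$. For a large even $n$, it gives a splitting of spaces $\Sigma^nK\simeq X_1\vee X_2$, with image $X_1$. Let $\Z/p$ act on the wedge $F$ of $p$ copies of $\Sigma^nK$ by permuting the copies of $X_1$ and fixing the copies of $X_2$. Then $E=F_{h\Z/p}$ belongs to $\Top_p^\ex$, and
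$$E/B\Z/p\simeq X_1\vee\bigvee_{i=1}^p\big(X_2\wedge B\Z/p_+\big).$$
Hence $P_K(E)\equiv[\Z_p[W/C]]$ modulo $p$. The additive function
$$P\mapsto\dim\mathrm{Hom}_W(P,\F_p)-\dim\mathrm{Hom}_W(P,V)\in\Z/p$$
vanishes on free modules and equals $1$ on $\Z_p[W/C]$. So $P_K(E)$ is not a multiple of the free module, as it would be for a finite colimit of $p$-finite spaces.
\end{proof}

\section{Questions}
\noindent Corollary \ref{Cor1} gives a basis of $K_0(\Top^\rx)$ only after tensoring with $\Q$, because the last step of Lemma \ref{LemGroup} introduces denominators.

\begin{question}
Which lattice in \eqref{K0} is $K_0(\Top^\rx)$? Does it have a natural integral basis?
\end{question}

\noindent For odd $p$, uniqueness shows that $\chi_p$ agrees with Yanovski's invariant on finite colimits of $p$-finite spaces.

\begin{question}
Is $\chi_p$ determined on all of $\Top_p^\ex$ by the Euler characteristics in Morava K-theory? What should replace $\ell$-adic extrapolation when $p=2$?
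\end{question}

\end{document}
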